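\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbf B}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Formality of flag manifolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57T15; secondary 14M15, 16E45, 55T20}

\begin{abstract}
  Let $G$ be a simply connected compact Lie group with maximal torus $T$.
  We show that the singular cochain algebra of $G/T$ is formal over a field
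  of characteristic $p$ if and only if $H^*(G;\Z)$ has no $p$-torsion.
  In this case $G/K$ is formal for every connected subgroup $K$ of maximal rank.
  This includes the two cases where $p$ is a bad prime without being a torsion prime,
  namely $Sp(n)$ at $2$ and $G_2$ at $3$.
  The formality maps are obtained from the multiplicative structure
  on the two-sided bar construction of $E_2$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

A space $X$ is called formal over a field $\kk$ if its singular cochain algebra $C^*(X;\kk)$
is connected to $H^*(X;\kk)$ by quasi-isomorphisms of differential graded algebras (dgas).
If $X$ is moreover simply connected and of finite type, then its cohomology ring determines
the homology of both the based and the free loop space of $X$.

Compact K\"ahler manifolds are formal in characteristic $0$ by a theorem of
Deligne--Griffiths--Morgan--Sullivan \cite{DGMS}.
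Ekedahl \cite{Ekedahl} has shown that this fails in every positive characteristic.
On the other hand, El Haouari \cite{ElHaouari} has proved that a simply connected finite complex
that is rationally formal is also formal in all but finitely many characteristics.
For a given manifold one would therefore like to know the exceptional primes.
General criteria usually give only an upper bound for them, which grows with the dimension;
see Cirici--Horel \cite{CiriciHorel} and Emprin \cite{Emprin}.

We consider this problem for the flag manifold $G/T$, where $G$ is a simply connected compact Lie group
and $T$ a maximal torus. It is a smooth projective variety paved by affine spaces,
so its integral cohomology is free and concentrated in even degrees.
Formality questions for $G/T$ have been studied in modular representation theory.
Riche--Soergel--Williamson \cite{RSW} have proved a formality theorem for the derived category
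of Bruhat-constructible sheaves on $G/T$ if the characteristic $p$ is large compared to the number of roots,
and Achar--Riche \cite{AcharRiche} have extended it to all primes that are good for $G$.
The cochain algebra of $G/T$ appears in this category as the derived endomorphism algebra of the constant sheaf.
These results leave out the bad primes.

It turns out that the formality of $G/T$ is governed not by the bad primes, but by the
torsion primes, that is, those $p$ for which $H^*(G;\Z)$ has $p$-torsion.
For simple $G$ the two sets are as follows \cite{Borel}, \cite{Steinberg}.
\begin{equation}
  \label{eq:table}
  \begin{array}{l|cccccc}
     & A_n & C_{n\ge2} & B_{n\ge3},\,D_{n\ge4} & G_2 & F_4,\,E_6,\,E_7 & E_8 \\ \hline
    \text{bad} & - & 2 & 2 & 2,3 & 2,3 & 2,3,5 \\
    \text{torsion} & - & - & 2 & 2 & 2,3 & 2,3,5
  \end{array}
\end{equation}
Our main result settles the problem for all groups and all fields.

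\begin{theorem}
  \label{thm:main}
  Let $G$ be a simply connected compact Lie group with maximal torus $T$,
  and let $\kk$ be a field of characteristic $p>0$. The following are equivalent:
  \begin{enumerate}
  \item $H^*(G;\Z)$ has no $p$-torsion.
  \item $G/K$ is formal over $\kk$ for every closed connected subgroup $K\supset T$.
  \item $G/T$ is formal over $\kk$.
  \item $H^*(\Omega(G/T);\kk)$ is isomorphic to $\Tor_{H^*(G/T;\kk)}(\kk,\kk)$, graded by total degree,
    as a graded vector space.
  \end{enumerate}
\end{theorem}

See Theorem~\ref{thm:formal} and Section~\ref{sec:nonformal}.
For instance, the Fano sixfold $G_2/T$ is formal in every characteristic except $2$,
and $E_8/T$ in every characteristic except $2$, $3$ and $5$.
The manifolds $Sp(n)/T$ are formal over all fields, whereas $Spin(2n+1)/T$ is not formal
in characteristic $2$ for $n\ge3$.

Non-formality is detected by counting: at a torsion prime the cohomology ring of $G/T$ needs
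more generators than the growth of the loop space homology allows.
Most of the work goes into the converse.
Recall that $C^*(G/K)$ is computed by the bar construction
\begin{equation}
  \label{eq:intro-bar}
  \BB\bigl(C^*(BK),C^*(BG),\kk\bigr).
\end{equation}
Franz \cite{Franz:em} has shown that the homotopy Gerstenhaber structure, a form of $E_2$-structure,
suffices to turn two-sided bar constructions into $A_\infty$-algebras,
and the Eilenberg--Moore isomorphism into an $A_\infty$-quasi-isomorphism.
In the absence of $p$-torsion, both $C^*(BK)$ and $C^*(BG)$ are formal as $E_2$-algebras.
This is due to Franz \cite[Thm.~9.6]{Franz:homog} for tori and to Horel \cite[Thm.~3.5]{Horel} in general.
However, an $E_2$-map between them is not determined by its effect in cohomology.
We record such a map by a sequence of cohomology classes, which we call its coefficients,
and we show that \eqref{eq:intro-bar} is formal if these classes vanish on $G/K$.
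For good primes this can be arranged by means of the Weyl group symmetry.
The two remaining cases need an additional infinitesimal symmetry that exists only in characteristic $p$.

Two questions are not answered here. At a torsion prime some partial flag manifolds are formal and others are not,
see Remark~\ref{rem:quadrics} and Example~\ref{ex:orthogonal}, and we do not classify them.
Also, all our formality results are for field coefficients.

The paper is organized as follows. Section~\ref{sec:prelim} collects the known results that we use.
In Section~\ref{sec:coeff} we introduce coefficients and derive a criterion for formality.
The two symmetries are established in Section~\ref{sec:cochar} and applied in Section~\ref{sec:formal}.
Section~\ref{sec:nonformal} deals with the torsion primes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Generalities}

Throughout, $\kk$ is a field of characteristic $p>0$. Cochains, cohomology and tensor products are taken over $\kk$,
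and gradings are cohomological.
We use the $\infty$-categories of $E_n$-algebras over $\kk$ as in \cite{Lurie}.
The cochains on a space form an $E_\infty$-algebra, hence an $E_2$-algebra.
Two dgas are connected by quasi-isomorphisms if and only if they are equivalent as $E_1$-algebras \cite[Sec.~7.1.4]{Lurie}.
We write $\Map(P,B)$ for the space of $E_2$-maps from $P$ to $B$ and $[P,B]$ for its set of components.

An $E_2$-algebra is \emph{even} if its cohomology vanishes in odd degrees.
It is \emph{polynomial} if its cohomology is a polynomial algebra on finitely many generators of positive even degrees.
By an \emph{even ring} we mean a commutative graded $\kk$-algebra concentrated in even degrees.
We consider it as a commutative dga with zero differential, and thus as an $E_2$-algebra.

\subsection{Bar constructions}
\label{sec:bar}

Let $P'\leftarrow P\to P''$ be a diagram of $E_2$-algebras.
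Since $E_2$-algebras are the associative algebras in $E_1$-algebras \cite[Thm.~5.1.2.2]{Lurie},
the two-sided bar construction $\BB(P',P,P'')$ is an $E_1$-algebra, functorially in the diagram.
Hence any homotopy commutative square of $E_2$-algebras
\begin{equation}
  \label{eq:square}
  \begin{array}{ccc}
    P & \longrightarrow & P'' \\
    \downarrow & & \downarrow \\
    P' & \longrightarrow & A
  \end{array}
\end{equation}
leads, after the choice of a homotopy, to a map of $E_1$-algebras
\begin{equation}
  \label{eq:augm}
  \BB(P',P,P'') \to \BB(A,A,A) \simeq A
\end{equation}
that extends the given map on $P'$.
For homotopy Gerstenhaber algebras, explicit formulas for the $A_\infty$-structure and for \eqref{eq:augm}
are given in \cite[Sec.~3]{Franz:em}.

Let $K$ be a closed connected subgroup of a compact connected Lie group $G$.
The Eilenberg--Moore theorem for the bundle $G/K\to BK\to BG$ says that the resulting map
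\begin{equation}
  \label{eq:em}
  \BB\bigl(C^*(BK),C^*(BG),\kk\bigr) \to C^*(G/K)
\end{equation}
is an equivalence of $E_1$-algebras, compare \cite[Thm.~4.1]{Franz:em}.

\subsection{Double suspensions}

Let $C$ be an $E_\infty$-algebra, and let $D$ be an augmented $E_2$-algebra in $C$-modules with augmentation ideal $J$.
By a theorem of Heuts--Land \cite{HeutsLand}, the double loop object $\Omega^2D$ is the
trivial square-zero extension of $C$ by $J[-2]$, naturally in $D$.
In particular, the double loop of a morphism depends only on the underlying map of $C$-modules between the augmentation ideals.
A special case is an equivalence of $E_2$-algebras
\begin{equation}
  \label{eq:S2}
  C^*(S^2) \simeq \kk[s]/(s^2),
\end{equation}
which we fix so that it induces the identity in cohomology.

\begin{lemma}
  \label{thm:suspension}
  Let $L$ be a complex line bundle over a space $B$ whose first Chern class vanishes in $H^2(B;\kk)$.
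  Let $E$ be the fibrewise one-point compactification of $\C\oplus L$. It contains $S^2\times B$, which in turn contains
  $B$ as the section at infinity. As an $E_2$-map over $C^*(B)$, the restriction $C^*(E)\to C^*(S^2\times B)$ is homotopic to the composition
  \begin{equation*}
    C^*(E)\to C^*(B)\to C^*(S^2\times B)
  \end{equation*}
  induced by the section and the projection.
\end{lemma}

\begin{proof}
  The inclusion $S^2\times B\to E$ is the double fibrewise suspension of the inclusion of $S^0\times B$
  into the compactification of $L$. Cochains turn fibrewise suspensions into loop objects of augmented $C^*(B)$-algebras.
  By the Thom isomorphism, the second inclusion induces on augmentation ideals the map of $C^*(B)$-modules
  $C^*(B)[-2]\to C^*(B)$ given by the Euler class of $L$. This map is null-homotopic, so the theorem of Heuts--Land gives the claim.
\end{proof}

\subsection{Torsion primes}
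\label{sec:torsion}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W_G$. We write $R=H^*(BT)$.
Besides the table \eqref{eq:table} we need the following facts \cite{Borel}, \cite{Steinberg}.
\begin{enumerate}
\item[(T1)] The prime $p$ is not a torsion prime of $G$ if and only if $R\to H^*(G/T)$ is surjective.
  In this case $C^*(BG)$ is polynomial, and $R$ is a free module of rank $|W_G|$ over $H^*(BG)$.
\item[(T2)] Every torsion prime of a closed connected subgroup $K\supset T$ is a torsion prime of $G$.
\end{enumerate}

Assume that $p$ is not a torsion prime of $G$, and let $K$ be as in (T2).
Then we have inclusions $H^*(BG)\subset H^*(BK)\subset R$, and each ring is free over the previous ones.
Let $I_K$ be the ideal in $H^*(BK)$ generated by $H^{>0}(BG)$. Freeness and \eqref{eq:em} give
\begin{equation}
  \label{eq:ideal}
  H^*(G/K)=H^*(BK)/I_K \qquad\text{and}\qquad I_K=H^*(BK)\cap I_T.
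\end{equation}
We also have
\begin{equation}
  \label{eq:invariants}
  H^*(BK)=R^{W_K} \qquad\text{if $p$ is odd.}
\end{equation}
Indeed, a finite group of integer matrices injects into its reduction modulo an odd prime,
so $W_K$ acts faithfully on $R$. Therefore $H^*(BK)\subset R^{W_K}$ is a finite extension of domains
with the same field of fractions, and the smaller one is integrally closed.

\section{Coefficients of $E_2$-maps}
\label{sec:coeff}

\subsection{Definition}

The use of even cell structures to construct $E_2$-maps is a known technique in stable homotopy theory,
see for instance \cite{ChadwickMandell} and \cite{HahnWilson}.
We need a version that is natural in the target.
To attach a cell of degree $d$ to an $E_2$-algebra $P'$ means to form the pushout of
$P'\leftarrow F\to\kk$, where $F$ is the free $E_2$-algebra on a generator of degree $d+1$.

\begin{lemma}
  \label{thm:cells}
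  Let $P=\kk[x_1,\dots,x_r]$ be a polynomial ring on generators of positive even degrees.
  As an $E_2$-algebra, $P$ is the colimit of a sequence $\kk=P_0\to P_1\to\cdots$
  in which $P_i$ is obtained from $P_{i-1}$ by attaching a cell of degree $d_i$.
  The cells correspond to the non-constant monomials $x_1^{n_1}\cdots x_r^{n_r}$, with
  \begin{equation}
    \label{eq:degrees}
    d_i = 2+\sum_{j=1}^r n_j\,(|x_j|-2),
  \end{equation}
  and $P_r$ is the free $E_2$-algebra on $x_1,\dots,x_r$.
\end{lemma}

\begin{proof}
  Give each $x_j$ the weight $1$. The derived $E_2$-indecomposables $Q(P)$ agree with the reduced
  twofold bar construction of $P$, with degrees raised by $2$; see \cite{BasterraMandell} or \cite[Sec.~13]{GKRW}.
  The bar construction of $P$ is equivalent to an exterior algebra, and the twofold one has as its cohomology
  a divided power algebra on generators of degrees $|x_j|-2$.
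  So $H^*(Q(P))$ has a basis with the degrees \eqref{eq:degrees}, which is finite in each weight.

  Assume that $P'\to P$ is an equivalence in weights less than $w$ and that $P'$ is built from cells of such weights.
  In weight $w$ the cofibre of $P'\to P$ then agrees with that of $Q(P')\to Q(P)$,
  because the decomposables of weight $w$ depend only on the lower weights.
  Since $Q(P')$ vanishes in weight $w$, this cofibre is the weight $w$ part of $Q(P)$.
  By attaching one cell for each basis element we obtain an equivalence up to weight $w$.
  The claim follows by induction.
\end{proof}

Note that all $d_i$ are even and positive, and that they equal $2$ if all $x_j$ have degree $2$.

\begin{lemma}
  \label{thm:torsor}
  Let $P$ be as before, and let $B$ be an even $E_2$-algebra.
  Then $[P,B]=\lim_i\,[P_i,B]$. Each map $[P_i,B]\to[P_{i-1},B]$ is surjective,
  and $H^{d_i}(B)$ acts freely and transitively on its fibres, naturally in $B$.
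\end{lemma}

\begin{proof}
  There are natural fibre sequences
  \begin{equation*}
    \Map(P_i,B)\to\Map(P_{i-1},B)\to Y_i
    \qquad\text{with}\qquad
    \pi_j(Y_i)=H^{d_i+1-j}(B).
  \end{equation*}
  These groups vanish for even $j\ge0$. By induction, the odd homotopy groups of $\Map(P_i,B)$ vanish for all base points.
  The second claim now follows from the long exact homotopy sequence, and the first from the Milnor sequence.
\end{proof}

It follows that every morphism of graded algebras $P\to H^*(B)$ is induced by an $E_2$-map.
In particular, a polynomial $E_2$-algebra is equivalent to its cohomology ring, which is Horel's theorem \cite[Thm.~3.5]{Horel}.

\begin{proposition}
  \label{thm:coeff}
  Let $P$ be a polynomial $E_2$-algebra with $H^*(P)=\kk[x_1,\dots,x_r]$. For even rings $B$ there is a bijection
  \begin{equation*}
    [P,B] \cong \prod_{i\ge1} B^{d_i}
  \end{equation*}
  that is natural with respect to morphisms of graded $\kk$-algebras.
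  Its first $r$ components are the images of $x_1,\dots,x_r$.
\end{proposition}

\begin{proof}
  We may assume $P=\kk[x_1,\dots,x_r]$. Let $U_i=\kk[v_1,\dots,v_i]$ with $|v_j|=d_j$.
  We construct compatible classes $u_i\in[P_i,U_i]$ such that composition with $u_i$ is a bijection
  $\Hom(U_i,B)\to[P_i,B]$ for all even rings $B$.
  For $i\le r$ we send $x_j$ to $v_j$.
  For $i>r$ we extend $u_{i-1}$ in some way to a map $P_i\to U_{i-1}\subset U_i$ and then let the element $v_i\in U_i^{d_i}$ act on it.
  Bijectivity follows from Lemma~\ref{thm:torsor} by induction, and the same lemma allows us to pass to the limit.
\end{proof}

We fix such a bijection for each $P$, and we call the elements of $B$ that correspond to an $E_2$-map $\phi\colon P\to B$
its \emph{coefficients}. By naturality, $\phi$ factors through a graded subalgebra of $B$ if and only if this subalgebra contains all coefficients.
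Since the coefficients have positive degrees, there is a unique map $P\to\kk$ up to homotopy,
and $\phi$ factors through it if and only if all coefficients are $0$.

\subsection{A criterion for formality}

\begin{proposition}
  \label{thm:criterion}
  Let $T\subset K\subset G$ be as in Section~\ref{sec:torsion}, and assume that $p$ is not a torsion prime of $G$.
  Let $\psi\colon C^*(BT)\to R$ be an $E_2$-map inducing the identity in cohomology, and write $\psi_K$ and $\psi_G$
  for its compositions with the restriction maps from $C^*(BK)$ and $C^*(BG)$. Assume the following:
  \begin{enumerate}
  \item[(a)] The coefficients of $\psi_K$ lie in $H^*(BK)$.
  \item[(b)] The coefficients of $\psi_G$ lie in the ideal $I_T$.
  \end{enumerate}
  Then $G/K$ is formal over $\kk$.
\end{proposition}

\begin{proof}
  By (a), the map $\psi_K$ factors through an $E_2$-map $C^*(BK)\to H^*(BK)$, which induces the identity in cohomology.
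  Let $\kappa$ be its composition with the projection onto $A=H^*(BK)/I_K$.
  By (b) and \eqref{eq:ideal}, all coefficients of the composition
  \begin{equation*}
    C^*(BG)\to C^*(BK)\xrightarrow{\;\kappa\;} A
  \end{equation*}
  vanish, so that it factors through the augmentation $C^*(BG)\to\kk$. We thus have a square of the form \eqref{eq:square}.
  From \eqref{eq:augm} and \eqref{eq:em} we get maps of $E_1$-algebras
  \begin{equation*}
    C^*(G/K) \xleftarrow{\;\simeq\;} \BB\bigl(C^*(BK),C^*(BG),\kk\bigr) \longrightarrow A.
  \end{equation*}
  The second one extends $\kappa$ and is therefore surjective in cohomology.
  It is an equivalence because $H^*(G/K)\cong A$ has finite dimension.
\end{proof}

\begin{remark}
  \label{rem:quadrics}
  A similar argument applies whenever $A=H^*(X)$ is the quotient of an even polynomial ring $S$
  by a regular sequence $f_1,\dots,f_c$.
  Choose an $E_2$-map $S\to C^*(X)$ inducing the projection. Its fibre product with the unit $\kk\to C^*(X)$
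  has cohomology $\kk\oplus(f_1,\dots,f_c)$, which is even. It therefore receives a map from $P=\kk[y_1,\dots,y_c]$ with $y_j\mapsto f_j$.
  Since the sequence is regular, \eqref{eq:augm} is an equivalence $\BB(S,P,\kk)\simeq C^*(X)$.
  If $A$ vanishes in all degrees $\ge 2\min_j|f_j|-2$, then by \eqref{eq:degrees} the composition of $P\to S$
  with the projection $S\to A$ has only zero coefficients, and $X$ is formal.

  For example, the cohomology ring of the quadric $SO(2m+2)/(SO(2)\times SO(2m))$ has two generators and
  two relations of degrees $2m+2$ and $4m$. So this partial flag manifold is formal also in characteristic $2$.
\end{remark}

\section{Maps defined by cocharacters}
\label{sec:cochar}

\subsection{Definition of maps}

Write $H^*(BS^1)=\kk[t]$ and identify $S^2$ with $\C P^1\subset BS^1$. The composition
\begin{equation}
  \label{eq:res-S2}
  C^*(BS^1)\to C^*(S^2)\simeq\kk[s]/(s^2)
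\end{equation}
has all its coefficients in degree $2$. It therefore lifts along the projection $t\mapsto s$ to an $E_2$-map
\begin{equation}
  \label{eq:epsilon}
  \varepsilon\colon C^*(BS^1)\to\kk[t],
\end{equation}
which induces the identity in cohomology.

Let $\Phi$ be a finite set of cocharacters $v\colon S^1\to T$. Their product is a homomorphism $(S^1)^\Phi\to T$. We put
\begin{equation*}
  B_\Phi=(BS^1)^\Phi \qquad\text{and}\qquad S_\Phi=\kk[\,t_v : v\in\Phi\,].
\end{equation*}
The K\"unneth equivalence and the tensor product of copies of $\varepsilon$ give an equivalence of $E_2$-algebras $C^*(B_\Phi)\simeq S_\Phi$
that commutes with permutations of $\Phi$ up to homotopy.
For any compact connected Lie group $K$ with maximal torus $T$ we obtain an $E_2$-map
\begin{equation}
  \phi_{K,\Phi}\colon C^*(BK)\to C^*(BT)\to C^*(B_\Phi)\simeq S_\Phi.
\end{equation}
In cohomology, $\phi_{T,\Phi}$ is given by
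\begin{equation}
  \label{eq:phi-cohom}
  x\mapsto\sum_{v\in\Phi}\langle x,v\rangle\,t_v \qquad\text{for $x\in H^2(BT)$.}
\end{equation}
For a subset $\Psi\subset\Phi$, the map $\phi_{K,\Psi}$ is obtained from $\phi_{K,\Phi}$ by setting $t_v=0$ for all $v\notin\Psi$.
This holds because there is only one $E_2$-map $C^*(BS^1)\to\kk$ up to homotopy.

\subsection{Two symmetries}

We assume that $p$ is not a torsion prime of $K$, so that the coefficients of $\phi_{K,\Phi}$ are defined.

\begin{lemma}
  \label{thm:weyl}
  If $w\in W_K$ permutes $\Phi$, then the coefficients of $\phi_{K,\Phi}$ are invariant under $t_v\mapsto t_{wv}$.
\end{lemma}

\begin{proof}
  Permuting the factors of $(S^1)^\Phi$ by $w$ changes the homomorphism $(S^1)^\Phi\to K$ by an inner automorphism of $K$.
  It therefore does not change the homotopy class of $B_\Phi\to BK$. Now use the naturality of the coefficients.
\end{proof}

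\begin{proposition}
  \label{thm:derivative}
  Let $\Sigma$ be the set of roots $\alpha$ of $K$ such that $\langle\alpha,v'\rangle$ is divisible by $p$ for all $v'\in\Phi$.
  If $v\in\Phi$ is an integral linear combination of coroots $\alpha^\vee$ with $\alpha\in\Sigma$,
  then the coefficients of $\phi_{K,\Phi}$ are annihilated by $\partial/\partial t_v$.
\end{proposition}

\begin{proof}
  We write $B=B_\Phi$ and $S=S_\Phi$, and we identify $C^*(S^2\times B)$ with $S[s]/(s^2)$ by means of \eqref{eq:S2}.
  Let $a\colon S^2\times B\to B$ be the translation of the factor with index $v$ by $S^2\subset BS^1$.

  We first claim that the $E_2$-map $a^*\colon S\to S[s]/(s^2)$ is homotopic to the ring homomorphism
  that sends $t_v$ to $t_v+s$ and fixes the other variables.
  The coefficients of both maps have degree $2$. An element of $S[s]/(s^2)$ of this degree is determined by its images
  in $S$ and in $\kk[s]/(s^2)$. So it is enough to compare the two maps after restricting to $B$ and to $S^2$.
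  On $B$ both give the identity. On $S^2$ they agree because $\varepsilon$ was chosen as a lift of \eqref{eq:res-S2}.
  This proves the claim.

  Any cocharacter $u$ of $T$ defines a pointed map $S^2\to BT$. We multiply it with the map $B\to BT$ and then map to $BK$ to get
  \begin{equation*}
    f_u\colon S^2\times B\to BK.
  \end{equation*}
  All these maps have the same restriction $f$ to $B$. Moreover, $f_0$ is the composition of $f$ with the projection, and $f_v\simeq f\circ a$.
  If $c$ is a coefficient of $\phi_{K,\Phi}=f^*$, then the corresponding coefficients of $f_0^*$ and $f_v^*$ are therefore
  \begin{equation*}
    c \qquad\text{and}\qquad c+s\,\frac{\partial c}{\partial t_v}.
  \end{equation*}
  Let $N$ be the set of those $u$ for which $f_u^*$ and $f_0^*$ are homotopic as $E_2$-maps over $C^*(B)$.
  It suffices to show $v\in N$.

  The set $N$ is a subgroup. To see this, let $u,u'\in N$. Together, $f_u$ and $f_{u'}$ define a map $g\colon(S^2\vee S^2)\times B\to BK$.
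  The cochain algebra of its domain is the fibre product of two copies of $C^*(S^2\times B)$ over $C^*(B)$.
  Hence $g^*$ is homotopic over $C^*(B)$ to the map induced by $f$ and the projection.
  Since $f_{u-u'}$ is homotopic relative to $B$ to $g\circ(h\times1)$ for a pointed map $h\colon S^2\to S^2\vee S^2$, we get $u-u'\in N$.

  It remains to show $\alpha^\vee\in N$ for $\alpha\in\Sigma$.
  Let $\tau\in T$ act on the quaternions $\HH=\C\oplus\C j$ by the automorphism $z+wj\mapsto z+\alpha(\tau)\,wj$.
  The homomorphism $Sp(1)\to K$ associated to $\alpha$ extends $\alpha^\vee$, and it is equivariant if $T$ acts on $K$ by conjugation.
  It therefore gives a homomorphism $Sp(1)\rtimes T\to K$, hence a map
  \begin{equation*}
    ET\times_T\HH P^\infty \simeq B\bigl(Sp(1)\rtimes T\bigr)\to BK.
  \end{equation*}
  Its restriction to $ET\times_T\C P^\infty=BS^1\times BT$ is induced by the homomorphism $(z,\tau)\mapsto\alpha^\vee(z)\,\tau$.
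  Now $\HH P^1$ is the one-point compactification of $\C\oplus\C j$, and $\C P^1$ that of the first summand.
  After pulling back to $B$, we conclude that $f_{\alpha^\vee}$ extends to the fibrewise compactification of $\C\oplus L$,
  where $L$ is the line bundle on $B$ given by $\alpha$.
  The first Chern class of $L$ is $\sum_{v'}\langle\alpha,v'\rangle\,t_{v'}$, which is $0$ in $H^2(B;\kk)$.
  Lemma~\ref{thm:suspension} now shows $\alpha^\vee\in N$.
\end{proof}

\section{Formality away from the torsion primes}
\label{sec:formal}

\begin{theorem}
  \label{thm:formal}
  Let $G$ be a simply connected compact Lie group and $K$ a closed connected subgroup of maximal rank.
  If $p$ is not a torsion prime of $G$, then $G/K$ is formal over $\kk$.
\end{theorem}

\begin{proof}
  The group $K$ is the product of its intersections with the simple factors of $G$, and tensor products of formal dgas are formal.
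  So we may assume $G$ to be simple. Without changing the space $G/K$, we replace $SU(n)$ by $U(n)$,
  and $Spin(n)$ by $SO(n)$ for $n\ge7$. In the latter case $p$ is odd. Hence $p$ is still not a torsion prime of $G$.

  We are going to choose a set $\Phi$ of cocharacters and a ring homomorphism $\pi\colon S_\Phi\to R$ such that
  \begin{equation}
    \label{eq:retraction}
    \sum_{v\in\Phi}\langle x,v\rangle\,\pi(t_v)=x \qquad\text{for all $x\in H^2(BT)$.}
  \end{equation}
  By \eqref{eq:phi-cohom}, the map $\psi=\pi\circ\phi_{T,\Phi}$ then induces the identity in cohomology,
  and it remains to check the conditions (a) and (b) of Proposition~\ref{thm:criterion}.
  The coefficients of $\psi_K$ are the images under $\pi$ of those of $\phi_{K,\Phi}$, and likewise for $G$.
  Note that (b) holds if the coefficients of $\psi_G$ lie in $H^*(BG)$, because they have positive degrees.
  For the classical groups we write $e_i$ for the standard cocharacters and $x_i$ for the dual basis of $H^2(BT)$.

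  \smallskip
  \emph{Case 1: $p$ is good for $G$.}
  We make the following choices, where $h$ is the Coxeter number.
  \begin{equation*}
    \begin{array}{l|l|l}
      G & \Phi & \pi \\ \hline
      U(n) & \{e_i\} & t_{e_i}\mapsto x_i \\
      Sp(n),\ SO(n) & \{\pm e_i\} & t_{\pm e_i}\mapsto\pm x_i/2 \\
      \text{exceptional} & \text{all coroots} & t_{\alpha^\vee}\mapsto\alpha/(2h)
    \end{array}
  \end{equation*}
  (They are modelled on the construction of Springer isomorphisms from non-degenerate trace forms.)
  For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ the number $2h$ equals $12$, $24$, $24$, $36$ and $60$, respectively, so it is invertible in $\kk$.
  The endomorphism $x\mapsto\sum_\alpha\langle x,\alpha^\vee\rangle\,\alpha$ of the character lattice commutes with $W_G$
  and is therefore a scalar. Its trace is twice the number of roots, so the scalar is $2h$.
  Thus \eqref{eq:retraction} holds in all cases.

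  The set $\Phi$ is stable under $W_G$, and $\pi$ is equivariant.
  By Lemma~\ref{thm:weyl}, the coefficients of $\psi_K$ lie in $R^{W_K}$. This ring equals $H^*(BK)$,
  by \eqref{eq:invariants} for odd $p$ and by the theorem on symmetric polynomials for $G=U(n)$.
  This proves (a), and the same argument for $G$ gives (b).

  \smallskip
  According to \eqref{eq:table}, two cases remain.

  \smallskip
  \emph{Case 2: $G=Sp(n)$ and $p=2$.}
  We take $\Phi=\{e_1,\dots,e_n\}$ and $\pi(t_{e_i})=x_i$.
  Up to conjugation, $K$ is a block diagonal product of unitary and symplectic groups.
  The subring $H^*(BK)\subset R$ consists of the polynomials that are symmetric in the variables of each block
  and contain the variables of the symplectic blocks only with even exponents.

  The coefficients of $\psi_K$ have the first property by Lemma~\ref{thm:weyl}.
  If $x_i$ belongs to a symplectic block, then $2x_i$ is a root of $K$ with coroot $e_i$.
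  By Proposition~\ref{thm:derivative}, the coefficients are annihilated by $\partial/\partial x_i$.
  In characteristic $2$ this is the second property.
  So (a) holds, and the same argument for $G$ gives (b).

  \smallskip
  \emph{Case 3: $G=G_2$ and $p=3$.}
  Let $\alpha$ be a long root and $\beta$ a short root orthogonal to it. We take
  \begin{equation*}
    \Phi=\{\pm\alpha^\vee,\pm\beta^\vee\},\qquad
    \pi(t_{\pm\alpha^\vee})=\pm\alpha/4,\qquad
    \pi(t_{\pm\beta^\vee})=\pm\beta/4.
  \end{equation*}
  Then \eqref{eq:retraction} holds, and $R=\kk[\alpha,\beta]$.
  The group $W'$ generated by the reflections in $\alpha$ and $\beta$ permutes $\Phi$, and $\pi$ is $W'$-equivariant.
  Up to conjugation we have $W_K\subset W'$ unless $K$ is $G$ or $SU(3)$.
  In these two cases $G/K$ is a point or $S^6$, hence formal.
  In the other cases (a) follows from Lemma~\ref{thm:weyl} and \eqref{eq:invariants}.

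  Let $c$ be a coefficient of $\psi_G$. By Lemma~\ref{thm:weyl} we have $c\in R^{W'}=\kk[\alpha^2,\beta^2]$.
  Setting $\alpha=0$ in $c$ gives the image under $\pi$ of a coefficient $c'$ of $\phi_{G,\Psi}$, where $\Psi=\{\pm\beta^\vee\}$.
  Every long root $\gamma$ satisfies $\langle\gamma,\beta^\vee\rangle\in\{0,\pm3\}$, and the coroots of the long roots generate the coroot lattice.
  So both partial derivatives of $c'$ vanish by Proposition~\ref{thm:derivative}.
  Hence $c|_{\alpha=0}$ is a polynomial in $\beta^3$ as well as in $\beta^2$. Since $c$ has positive degree, we conclude
  \begin{equation*}
    c\in(\alpha^2,\beta^6).
  \end{equation*}
  This ideal is contained in $I_T$. Indeed, $H^*(BG)=R^{W_G}$ contains the invariant quadratic form $\alpha^2+3\beta^2=\alpha^2$.
  It also contains the product of the six short roots $\pm\beta$, $\pm(\alpha\pm\beta)/2$,
  which is congruent to $-\beta^6/16$ modulo $\alpha^2$.
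  This proves (b).
\end{proof}

\section{Non-formality at the torsion primes}
\label{sec:nonformal}

If a simply connected space $X$ of finite type is formal over $\kk$,
then the Eilenberg--Moore theorem for the path fibration gives an isomorphism of graded vector spaces
\begin{equation}
  \label{eq:loop}
  H^*(\Omega X)\cong\Tor_{H^*(X)}(\kk,\kk),
\end{equation}
where the right-hand side is graded by total degree.
For Lie groups themselves, the relation between torsion and the Eilenberg--Moore spectral sequence of the path fibration is classical,
see Kane \cite{Kane}. For their homogeneous spaces a comparison of growth rates will be enough.

\begin{proposition}
  \label{thm:generators}
  Let $G$ be a simply connected compact Lie group of rank $r$, and let $K$ be a closed connected subgroup
  such that $A=H^*(G/K)$ is concentrated in even degrees.
  If \eqref{eq:loop} holds for $X=G/K$, then the algebra $A$ is generated by at most $r$ elements.
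\end{proposition}

\begin{proof}
  By a theorem of Bott \cite{Bott}, the integral homology of $\Omega G$ is torsion-free.
  Its Betti numbers over $\kk$ are therefore the rational ones, which are those of a polynomial algebra on $r$ generators.
  Because $K$ is a finite complex, the fibration $\Omega G\to\Omega X\to K$ shows
  \begin{equation}
    \label{eq:growth}
    \sum_{i\le m}\dim H^i(\Omega X)=O(m^r).
  \end{equation}

  Write $A=S/I$, where $S$ is a polynomial ring on $e$ homogeneous generators and $I$ consists of decomposable elements.
  Let $f_1,\dots,f_c$ be a minimal set of homogeneous generators of $I$.
  Since $A$ has finite dimension, Krull's height theorem gives $c\ge e$.
  Tate's resolution of $\kk$ over $A$ begins with $e$ exterior variables and continues with one divided power variable
  for each $f_j$, of total degree $|f_j|-2>0$.
  This resolution is minimal by the theorem of Gulliksen and Schoeller \cite[Thm.~6.3.5]{Avramov}.
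  Hence $\Tor_A(\kk,\kk)$ contains a divided power algebra on $c$ generators of positive degrees.
  Its dimension in degrees up to $m$ is therefore bounded below by a positive multiple of $m^c$.
  Together with \eqref{eq:loop} and \eqref{eq:growth} this implies $e\le c\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:formal}, (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(4) is \eqref{eq:loop}.
  Assume (4). Since $G$ is $2$-connected, the map $H^2(BT)\to H^2(G/T)$ is an isomorphism.
  So any minimal set of homogeneous generators of $H^*(G/T)$ contains $r$ elements of degree $2$.
  By Proposition~\ref{thm:generators} it contains no others.
  Thus $H^*(BT)\to H^*(G/T)$ is surjective, and (1) follows from (T1).
\end{proof}

\begin{example}
  \label{ex:orthogonal}
  Proposition~\ref{thm:generators} also applies to partial flag manifolds. Let $p=2$ and $n=n_1+\dots+n_k$, and consider
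  \begin{equation*}
    X=SO(2n+1)/\bigl(U(n_1)\times\dots\times U(n_k)\bigr).
  \end{equation*}
  This is a bundle of flags in the tautological vector bundle over $Y=SO(2n+1)/U(n)$.
  It is well known that $H^*(Y)=\kk[z_1,\dots,z_n]/(z_i^2-z_{2i})$, where $z_j=0$ for $j>n$,
  and that the Chern classes of the tautological bundle are divisible by $2$. Hence
  \begin{equation*}
    H^*(X)\cong H^*(Y)\otimes H^*\bigl(U(n)/(U(n_1)\times\dots\times U(n_k))\bigr)
  \end{equation*}
  as algebras. The first factor needs $\lceil n/2\rceil$ generators and the second $n-\max_i n_i$.
  So $X$ is not formal in characteristic $2$ if all $n_i$ are less than $n/2$.
\end{example}

\end{document}
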